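\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}
\newcommand{\Log}[1]{\mathscr{L}_{\infty#1}}
\newcommand{\eqv}[1]{\equiv_{\infty#1}}
\newcommand{\lex}{\mathrm{lex}}

\begin{document}
\title{Infinitary axiomatizability of classes of representable posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Egrot proved that the $(\omega,C)$-representable posets, those that embed into a powerset with existing finite meets and arbitrary existing joins preserved, do not form an elementary class. We prove that this class is not closed under $\Log{\lambda}$-equivalence for any $\lambda$, even among bounded distributive lattices. More generally, the $(\alpha,\beta)$-representable posets, or lattices, can be axiomatized in $\Log{\lambda}$ exactly when $\lambda$ is $\max(\alpha,\beta)$-strongly compact. They form a pseudoelementary class exactly when neither $\alpha$ nor $\beta$ is an uncountable cardinal.
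\end{abstract}

\section{Introduction}
By the theorems of Stone and Birkhoff, Boolean algebras and distributive lattices can always be realized as families of sets, with finite meets and joins given by intersection and union. If we pass to arbitrary posets, or ask that infinite meets or joins be respected too, such a realization need not exist, and one would like axioms saying when it does. A poset is \emph{$(\alpha,\beta)$-representable} if it has a realization that respects existing meets of fewer than $\alpha$ elements and existing joins of fewer than $\beta$ elements. The symbol $C$ in place of a cardinal means that there is no bound.

For $2<\alpha,\beta\leq\omega$ the resulting class is elementary \cite{Egr16}. It has explicit recursive axioms \cite{Egr19}, but no finite axiomatization \cite{Egr18}. At the other extreme, Egrot and Hirsch \cite{EH12} showed that the $(C,C)$-representable lattices are not an elementary class. They conjectured the same for the $(\omega,C)$-representable lattices, the $(C,\omega)$-representable lattices, and the intersection of these two classes. Egrot \cite{Egr17} then proved that the class of $(\omega,C)$-representable posets is not elementary, and extended this to all cases with $\max(\alpha,\beta)>\omega$. That paper is the closest predecessor of this one. It leaves open whether the classes with an uncountable cardinal parameter are pseudoelementary.

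Since these representations concern infinite meets and joins, it is natural to look for infinitary axioms. The logic $\Log{\lambda}$ allows conjunctions of any size and quantification over fewer than $\lambda$ variables at once. Our first result is that, for $(\omega,C)$-representability, none of these logics is enough. For every $\lambda$ we construct two $\Log{\lambda}$-equivalent bounded distributive lattices, of which one is both $(\omega,C)$- and $(C,\omega)$-representable and the other is neither (theorem \ref{T:C}). The case $\lambda=\omega$ already implies the main theorem of \cite{Egr17} and the conjecture of \cite{EH12}.

We go on to settle the question for all $\alpha$, $\beta$ and $\lambda$. By theorem \ref{T:main}, the $(\alpha,\beta)$-representable posets can be axiomatized in $\Log{\lambda}$ if and only if
\begin{center}
\emph{every proper $\lambda$-complete filter on a set extends to a\\ $\max(\alpha,\beta)$-complete ultrafilter,}
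\end{center}
and the same holds for bounded distributive lattices. This condition is always true if $\alpha,\beta\leq\omega$, and always false if $\alpha$ or $\beta$ is $C$. In the remaining cases it is a large cardinal property of $\lambda$, studied by Bagaria and Magidor \cite{BM14}. When it fails, no class lying between the $(C,C)$-representable and the $(\alpha,\beta)$-representable posets can be axiomatized in $\Log{\lambda}$ (theorem \ref{T:between}). We also answer the open questions on pseudoelementarity from \cite{Egr17}, all in the negative (theorem \ref{T:pseudo}).

The lattices are built from inverse systems of posets, using three classical ingredients. These are the coherent sequences of the Aronszajn tree construction \cite{Kun80,Tod07}, Henkin's inverse systems with empty limit \cite{Hen50,Wat72}, and the idea, going back to Morley, of comparing equivalent trees with and without a long branch (see \cite{NS78}). For failures of $\Log{\lambda}$-axiomatizability in other classes of distributive lattices see \cite{MT12,Weh21}.

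Section \ref{S:basic} fixes terminology. Sections \ref{S:build}--\ref{S:good} construct the two lattices and prove theorem \ref{T:C}. Section \ref{S:ab} treats general $\alpha$ and $\beta$. Section \ref{S:more} deals with intermediate and pseudoelementary classes, and ends with a table of the results. We work in ZFC.

\section{Poset representations and infinitary logic}\label{S:basic}
Throughout, each of $\alpha$ and $\beta$ is either a cardinal greater than $2$ or the symbol $C$, which we regard as greater than every cardinal. The letter $\lambda$ denotes an infinite cardinal. We write $p^\uparrow$ and $p^\downarrow$ for the up-set and down-set generated by $p$. The next two definitions follow \cite{Egr16}.

\begin{definition}[$(\alpha,\beta)$-representation]
An \emph{$(\alpha,\beta)$-representation} of a poset $P$ is an order embedding $h\colon P\to\wp(X)$, for some set $X$, with the following property. For non-empty $S\subseteq P$, we have $h(\bw S)=\bigcap h[S]$ if $|S|<\alpha$ and $\bw S$ exists, and $h(\bv S)=\bigcup h[S]$ if $|S|<\beta$ and $\bv S$ exists.
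\end{definition}

By discarding points of $X$ we can always arrange that a top goes to $X$ and a bottom goes to $\emptyset$. Taking complements shows that $P$ is $(\alpha,\beta)$-representable if and only if its order dual is $(\beta,\alpha)$-representable.

\begin{definition}[$(\alpha,\beta)$-filter]\label{D:filter}
An up-set $\Gamma\subseteq P$ is an \emph{$(\alpha,\beta)$-filter} if the following hold for all non-empty $S\subseteq P$.
\begin{enumerate}
\item If $|S|<\alpha$, $S\subseteq\Gamma$ and $\bw S$ exists, then $\bw S\in\Gamma$.
\item If $|S|<\beta$, and $\bv S$ exists and lies in $\Gamma$, then $S\cap\Gamma\neq\emptyset$.
\end{enumerate}
It is \emph{non-trivial} if $\emptyset\neq\Gamma\neq P$.
\end{definition}

\begin{theorem}[{\cite[theorem 2.7 and the remark after it]{Egr16}}]\label{T:rep}
A poset is $(\alpha,\beta)$-representable if and only if, whenever $p\not\leq q$, some $(\alpha,\beta)$-filter contains $p$ and omits $q$.
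\end{theorem}

All posets, lattices included, are viewed as structures for the signature $\{\leq\}$. We write $P\eqv{\lambda}Q$ if $P$ and $Q$ satisfy the same sentences of $\Log{\lambda}$. A class that is not closed under $\eqv{\lambda}$ cannot be axiomatized in $\Log{\lambda}$, even by a proper class of sentences. We use the following standard criterion, which is proved by induction on formulas (see e.g.\ \cite{Dic75}).

\begin{lemma}\label{L:bf}
Let $\mathcal I$ be a non-empty set of isomorphisms between subposets of $P$ and subposets of $Q$. Suppose that for all $f\in\mathcal I$, and all $X\subseteq P$ and $Y\subseteq Q$ of size less than $\lambda$, some $g\in\mathcal I$ extends $f$, has $X$ inside its domain, and has $Y$ inside its range. Then $P\eqv{\lambda}Q$.
\end{lemma}

We call such an $\mathcal I$ a \emph{$\lambda$-back-and-forth system}.

\section{Building $L(V)$ and $L(W)$}\label{S:build}
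We first describe a general way of producing lattices, and then specify the data to which it will be applied.

\begin{definition}[Tower]
Let $\theta$ be an uncountable regular cardinal. A \emph{tower} $T$ of length $\theta$ consists of non-empty posets $T_\xi$ for $\xi<\theta$, together with order preserving surjections $T_\zeta\to T_\xi$ for $\xi\leq\zeta$, written $w\mapsto w|\xi$. We require that $w|\xi=w$ for $w\in T_\xi$, and that $(w|\zeta)|\xi=w|\xi$. A \emph{thread} is a family $x$ of elements $x|\xi\in T_\xi$, one for each $\xi<\theta$, such that $(x|\zeta)|\xi=x|\xi$ whenever $\xi\leq\zeta$.
\end{definition}

For $\xi\leq\zeta$, taking preimages embeds the lattice of up-sets of $T_\xi$ into that of $T_\zeta$, and this embedding preserves all unions and intersections. Let $L(T)$ be the direct limit of these lattices. It is a bounded distributive lattice with $0\neq1$. We use the following notation.
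\begin{itemize}
\item $L_\xi(T)$, or just $L_\xi$, is the copy in $L(T)$ of the lattice of up-sets of $T_\xi$.
\item For $a\in L_\xi$, the corresponding up-set of $T_\xi$ is $a_\xi$. So $a_\zeta=\{w\in T_\zeta:w|\xi\in a_\xi\}$ for $\zeta\geq\xi$.
\item For $w\in T_\xi$, the element of $L_\xi$ corresponding to $w^\uparrow$ is $[w]$.
\item For a thread $x$, the set $\Gamma_x$ consists of those $a$ such that $x|\xi\in a_\xi$ for some, or equivalently every, $\xi$ with $a\in L_\xi$.
\end{itemize}

\begin{lemma}\label{L:tower}
Let $T$ be a tower of length $\theta$.
\begin{enumerate}
\item Every subset of $L_\xi$ has a meet and a join in $L(T)$. They lie in $L_\xi$, and are given by intersection and union in $T_\xi$.
\item Every subset of $L(T)$ of size less than $\theta$ lies in some $L_\xi$.
\item For every thread $x$, the set $\Gamma_x$ is a $(\theta,\theta)$-filter.
\item If $a\not\leq b$, there are $\xi$ and $u\in T_\xi$ such that $a\in\Gamma_x$ and $b\notin\Gamma_x$ for every thread $x$ with $x|\xi=u$.
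\end{enumerate}
\end{lemma}
\begin{proof}
Any upper or lower bound of a subset of $L_\xi$ lies in some $L_\zeta$ with $\zeta\geq\xi$, and the inclusion of $L_\xi$ in $L_\zeta$ preserves all meets and joins. This gives (1). Regularity of $\theta$ gives (2), and (3) follows from (1) and (2). For (4), choose $\xi$ with $a,b\in L_\xi$ and take $u\in a_\xi\setminus b_\xi$.
\end{proof}

\begin{lemma}\label{L:lift}
Let $T$ and $T'$ be towers, each of length at least $\theta$. Let $\mathcal F$ be a non-empty set of order isomorphisms $f\colon T_\xi\to T'_\zeta$, where $\xi$ and $\zeta$ may depend on $f$. Suppose that for each such $f$ there are members $g\colon T_{\xi'}\to T'_{\zeta'}$ of $\mathcal F$, with $\xi'\geq\xi$ and $\zeta'\geq\zeta$ simultaneously as large as we please, such that
\[g(v)|\zeta=f(v|\xi)\qquad\text{for all }v\in T_{\xi'}.\]
Then the induced isomorphisms $L_\xi(T)\to L_\zeta(T')$ form a $\theta$-back-and-forth system, and so $L(T)\eqv{\theta}L(T')$.
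\end{lemma}
\begin{proof}
For $a\in L_\xi(T)$ the displayed equation gives $g[a_{\xi'}]=\{w\in T'_{\zeta'}:w|\zeta\in f[a_\xi]\}$. So the isomorphism induced by $g$ extends the one induced by $f$. Now use lemma \ref{L:tower}(2).
\end{proof}

From here to the end of section \ref{S:good}, $\kappa$ is an infinite regular cardinal and $\theta=\kappa^+$. For functions $s$ and $t$ with the same domain, $s=^*t$ means that they differ in fewer than $\kappa$ places. The next lemma is well known (see \cite{Kun80,Tod07}), and we include the short proof.

\begin{lemma}\label{L:e}
There are functions $e_\xi\colon\xi\to\kappa$, for $\xi<\theta$, with the following properties.
\begin{enumerate}
\item[E1:] $e_\zeta|\xi=^*e_\xi$ whenever $\xi\leq\zeta$.
\item[E2:] $|\{\eta<\xi:e_\xi(\eta)\leq j\}|<\kappa$ for all $\xi<\theta$ and $j<\kappa$.
\item[E3:] There is no $s\colon\theta\to\kappa$ such that $s|\xi=^*e_\xi$ for all sufficiently large $\xi<\theta$.
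\end{enumerate}
\end{lemma}
\begin{proof}
We secure E1 and E2 by recursion. Let $e_0$ be empty, and extend $e_\xi$ to $e_{\xi+1}$ by the value $0$. For a limit $\zeta$, take a continuous, strictly increasing sequence $(\zeta_i:i<\mathrm{cf}\,\zeta)$ cofinal in $\zeta$ with $\zeta_0=0$. Note that $\mathrm{cf}\,\zeta\leq\kappa$. Put
\[e_\zeta(\eta)=\max\bigl(i,e_{\zeta_{i+1}}(\eta)\bigr)\qquad\text{for }\eta\in I_i=[\zeta_i,\zeta_{i+1}).\]
Values at most $j$ occur only on the $I_i$ with $i\leq j$, and fewer than $\kappa$ times on each. So E2 holds by regularity. Any $\xi<\zeta$ meets fewer than $\kappa$ of the $I_i$, and on $I_i\cap\xi$ we have $e_\zeta=^*e_{\zeta_{i+1}}=^*e_\xi$ by earlier instances of E2 and E1. So E1 holds too.

Finally, any $s\colon\theta\to\kappa$ takes some value $\theta$ times. It therefore takes that value $\kappa$ times below every sufficiently large $\xi$, so E3 follows from E2.
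\end{proof}

Equip the set $\kappa$ with the structure $(\oplus,\prec)$ of a totally ordered abelian group with identity $0$. For example, we can copy the structure of the lexicographically ordered free abelian group of rank $\kappa$. We now define the following objects.
\begin{itemize}
\item A \emph{word} of length $\xi$ is a pair $w=(s_w,\sigma_w)$ with $s_w\colon\xi\to\kappa$ and $\sigma_w\colon\xi\to\{0,1\}$. We call $s_w(\eta)$ the \emph{letter} and $\sigma_w(\eta)$ the \emph{bit} of $w$ at $\eta$. Two words \emph{agree} at $\eta$ if they have the same letter and the same bit there.
\item $V_\xi$ is the set of words of length $\xi$ with $s_w=^*0$.
\item $W_\xi$ is the set of words of length $\xi$ with $s_w=^*e_\xi$.
\item If $v$ and $w$ have lengths $\xi\leq\zeta$, then $w|\xi$ is the restriction of $w$ to $\xi$, and $v*w$ is the result of overwriting the first $\xi$ places of $w$ with $v$.
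\item For words $v,w$ of length $\xi$ we write $v\to w$, and speak of a \emph{move}, if there is a non-empty interval $I=[\eta,\gamma)\subseteq\xi$ such that
\begin{enumerate}
\item[M1:] $v$ and $w$ agree outside $I$,
\item[M2:] $\sigma_v(\eta)=0$ and $\sigma_w(\eta)=1$, and
\item[M3:] $\sigma_v$ is constantly $0$ on $I$, or $\sigma_w$ is constantly $1$ on $I$.
\end{enumerate}
\item On each of the sets $V_\xi$ and $W_\xi$, the relation $\leq$ is the reflexive transitive closure of $\to$ on that set.
\end{itemize}
Note that M1--M3 place no constraint on the letters inside $I$.

\begin{lemma}\label{L:words}
With these orders and restriction maps, $V$ and $W$ are towers of length $\theta$. In either tower, if $v\leq v'$ at level $\xi$ and $w$ is at a level $\zeta\geq\xi$, then $v*w\leq v'*w$. Each of $L(V)$ and $L(W)$ is isomorphic to its own order dual.
\end{lemma}
\begin{proof}
We argue for $W$. The proof for $V$ is the same, with the zero functions in place of the $e_\xi$. A move lowers no bit and raises at least one, so $\leq$ is a partial order. By E1, if $v\in W_\xi$ and $w\in W_\zeta$ then $w|\xi\in W_\xi$ and $v*w\in W_\zeta$. In particular restriction is surjective. It sends a move to a move or an equality, so it preserves order. If $v\to v'$ then $v*w\to v'*w$, using the same interval, and the second statement follows.

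Let $\bar w$ be $w$ with every bit reversed. Then $v\to w$ if and only if $\bar w\to\bar v$. So $Z\mapsto\{w:\bar w\notin Z\}$ is an order reversing involution on the up-sets of each $W_\xi$. These involutions commute with taking preimages, so they define one on $L(W)$.
\end{proof}

For the case $\alpha=\beta=C$ we need a second order on the same sets. Put $v\sqsubset w$ if, at the first place $\eta$ where $v$ and $w$ disagree, either $s_v(\eta)\prec s_w(\eta)$, or the letters are equal and $\sigma_v(\eta)<\sigma_w(\eta)$. Then $\sqsubseteq$ is a total order on each level, and restriction preserves it. So we obtain towers $V^\lex$ and $W^\lex$, and the lattices $L(V^\lex)$ and $L(W^\lex)$ are chains.

\section{$L(W)$ is not $(3,C)$-representable}\label{S:bad}
We show that a non-trivial $(3,C)$-filter would determine a function of the kind that E3 forbids.

\begin{lemma}\label{L:J}
Let $T$ be any tower, let $\Gamma$ be a non-trivial $(3,C)$-filter of $L(T)$, and let $J_\zeta=\{w\in T_\zeta:[w]\in\Gamma\}$.
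\begin{enumerate}
\item If $a\in L_\zeta$, then $a\in\Gamma$ if and only if $a_\zeta\cap J_\zeta\neq\emptyset$.
\item If $\zeta\leq\rho$, $v\in J_\zeta$ and $w\in J_\rho$, then there is $z\in J_\rho$ with $z\geq w$, $z|\zeta\geq v$ and $z|\zeta\in J_\zeta$.
\item There are $\xi$ and $u\in T_\xi$ such that $w\in J_\zeta$ whenever $\zeta\geq\xi$, $w\in T_\zeta$ and $w|\xi=u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $a=\bv\{[w]:w\in a_\zeta\}$ and $0\notin\Gamma$. For (2), apply (1) at level $\rho$ to $[v]\wedge[w]\in\Gamma$, and note that $[z]\leq[z|\zeta]$.

For (3), since $1\in\Gamma$, it is not the join of the non-empty set $L(T)\setminus\Gamma$. So this set has an upper bound $b\neq1$. Choose $\xi$ with $b\in L_\xi$, and choose $u\in T_\xi\setminus b_\xi$. If $w|\xi=u$ then $[w]\not\leq b$, and hence $[w]\in\Gamma$.
\end{proof}

For $w\in W_\zeta$, let $\tau(w)$ be the least $\tau\leq\zeta$ such that $\sigma_w$ is constantly $1$ on $[\tau,\zeta)$.

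\begin{lemma}\label{L:tail}
Let $v\leq w$ in $W_\zeta$. Then $\tau(w)\leq\tau(v)$. If equality holds, then $v$ and $w$ agree on $[\tau(v),\zeta)$.
\end{lemma}
\begin{proof}
The inequality holds because moves do not lower bits. If equality holds, then $\tau$ is constant along any sequence of moves from $v$ to $w$. So we may assume that $v\to w$, with interval $I=[\eta,\gamma)$. By M2 we have $\eta<\tau(v)$.

Suppose that $\gamma>\tau(v)$. Then $\sigma_v$ takes the value $1$ on $I$, so by M3 the bits of $w$ on $I$ are all $1$. By M1 the same is true on $[\gamma,\zeta)$. Thus $\tau(w)\leq\eta<\tau(v)$, contrary to assumption. So $\gamma\leq\tau(v)$, and M1 gives the result.
\end{proof}

\begin{proposition}\label{P:bad}
$L(W)$ has no non-trivial $(3,C)$-filter, and $L(W^\lex)$ has no non-trivial $(C,C)$-filter.
\end{proposition}
\begin{proof}
Suppose that $\Gamma$ is a non-trivial $(3,C)$-filter of $L(W)$, and take $\xi$ and $u$ as in lemma \ref{L:J}(3). For each $\zeta\geq\xi$ choose $w_\zeta\in J_\zeta$ with $\tau(w_\zeta)$ as small as possible. The word $u$ has an extension in $W_\zeta$ whose new bits are all $1$, so $J_\zeta\neq\emptyset$ and $\tau(w_\zeta)\leq\xi$.

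Let $\xi\leq\zeta\leq\rho$, and apply lemma \ref{L:J}(2) to $w_\zeta$ and $w_\rho$ to obtain $z$. By minimality and lemma \ref{L:tail}, the word $z$ agrees with $w_\rho$ on $[\xi,\rho)$, and $z|\zeta$ agrees with $w_\zeta$ on $[\xi,\zeta)$. So $w_\zeta$ and $w_\rho$ agree on $[\xi,\zeta)$. Hence there is a function $s\colon\theta\to\kappa$ that equals $e_\xi$ below $\xi$ and gives the letters of each $w_\zeta$ on $[\xi,\zeta)$. By E1 and the definition of $W_\zeta$ we have $s|\zeta=^*e_\zeta$ for all $\zeta\geq\xi$. This contradicts E3.

Now suppose that $\Gamma$ is a non-trivial $(C,C)$-filter of $L(W^\lex)$. For each $\zeta$, the element $m=\bw(\Gamma\cap L_\zeta)$ lies in $\Gamma\cap L_\zeta$, so there is $w_\zeta\in m_\zeta\cap J_\zeta$. It follows that
\[\Gamma\cap L_\zeta=\{a\in L_\zeta:w_\zeta\in a_\zeta\}.\]
This equation determines $w_\zeta$, as up-sets separate points. It is also satisfied by $w_\rho|\zeta$ when $\rho\geq\zeta$. So the $w_\zeta$ form a thread, and its letters again contradict E3.
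\end{proof}

\section{An equivalent lattice that is $(\theta,C)$-representable}\label{S:good}
We can now state the first main result. Its proof uses two propositions established in the rest of this section.

\begin{theorem}\label{T:C}
Let $\kappa$ be an infinite regular cardinal and let $\theta=\kappa^+$.
\begin{enumerate}
\item There are bounded distributive lattices $K\eqv{\theta}K'$ such that $K$ is both $(\theta,C)$- and $(C,\theta)$-representable, while $K'$ is neither $(3,C)$- nor $(C,3)$-representable.
\item There are two $\Log{\theta}$-equivalent bounded chains, exactly one of which is $(C,C)$-representable.
\end{enumerate}
In all four lattices, every set of at most $\kappa$ elements has a meet and a join.
\end{theorem}
\begin{proof}
For (1) take $K=L(V)$ and $K'=L(W)$. They are equivalent by proposition \ref{P:equiv}. The lattice $K$ is $(\theta,C)$-representable by proposition \ref{P:good}, and $K'$ is not $(3,C)$-representable by proposition \ref{P:bad} and theorem \ref{T:rep}. The other two assertions follow because both lattices are self-dual. For (2), apply the same propositions to $L(V^\lex)$ and $L(W^\lex)$. The last statement comes from lemma \ref{L:tower}.
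\end{proof}

The lattices in (1) cannot both be complete. A complete distributive lattice is $(\omega,C)$-representable exactly when its meet-irreducibles are meet-dense \cite[section 2]{EH12}, and this is a first order condition. Part (2) is an infinitary form of the comparison of $\mathbb Q$ with $\mathbb R$ in \cite{EH12}. It is close to classical results on the undefinability of order completeness (see \cite{Dic75}), and is included so that all parameters are covered.

\begin{proposition}\label{P:equiv}
$L(V)\eqv{\theta}L(W)$ and $L(V^\lex)\eqv{\theta}L(W^\lex)$.
\end{proposition}
\begin{proof}
For each $\xi<\theta$ and each $t\colon\xi\to\kappa$ with $t=^*e_\xi$, define $f_t\colon V_\xi\to W_\xi$ by $f_t(s,\sigma)=(s\oplus t,\sigma)$, where addition is pointwise. This is a bijection. It leaves bits unchanged, and at each place it preserves and reflects both equality and $\prec$ between letters. So it is an isomorphism for $\leq$ and for $\sqsubseteq$.

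Given $\zeta\geq\xi$, extend $t$ to $t'\colon\zeta\to\kappa$ using the values of $e_\zeta$. Then $t'=^*e_\zeta$ by E1, and $f_{t'}(v)|\xi=f_t(v|\xi)$ for all $v\in V_\zeta$. So lemma \ref{L:lift} applies.
\end{proof}

It remains to find threads whose filters respect \emph{all} existing joins, including those of sets that lie in no single $L_\xi$.

\begin{lemma}\label{L:good}
Let $x$ be a thread of a tower $T$ of length $\theta$. Suppose that for arbitrarily large $\xi<\theta$ there is $v\in T_{\xi+1}$ such that $v|\xi=x|\xi$ and
\begin{equation}\tag{$\dagger$}
z|(\xi+1)\leq v\implies z\leq x|\rho\qquad\text{for all }\rho>\xi\text{ and }z\in T_\rho.
\end{equation}
Then $\Gamma_x$ is a $(\theta,C)$-filter. If the hypothesis holds with the order of $T$ reversed, then $\Gamma_x$ is a $(C,\theta)$-filter.
\end{lemma}
\begin{proof}
By lemma \ref{L:tower}(3), for the first statement we need only consider joins. Suppose that $a=\bv S\in\Gamma_x$ and $S\cap\Gamma_x=\emptyset$. Choose $\xi$ and $v$ as in the hypothesis, with $a\in L_\xi$. Define $b\in L_{\xi+1}$ by $b_{\xi+1}=T_{\xi+1}\setminus v^\downarrow$. Since $v|\xi=x|\xi\in a_\xi$, we have $v\in a_{\xi+1}\setminus b_{\xi+1}$, and so $a\not\leq b$.

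Let $c\in S$, and take $\rho>\xi$ with $c\in L_\rho$. If there were $z\in c_\rho\setminus b_\rho$, then $(\dagger)$ would give $z\leq x|\rho$, and hence $c\in\Gamma_x$. So $c\leq b$. Thus $b$ is an upper bound for $S$, which contradicts $a\not\leq b$.

The second statement is proved dually, using $b_{\xi+1}=v^\uparrow$.
\end{proof}

\begin{proposition}\label{P:good}
$L(V)$ is $(\theta,C)$-representable, and $L(V^\lex)$ is $(C,C)$-representable.
\end{proposition}
\begin{proof}
By theorem \ref{T:rep} and lemma \ref{L:tower}(4), it is enough to extend each $u\in V_{\xi_0}$ to a thread $x$ for which $\Gamma_x$ is a filter of the required kind.

For $V$, extend $u$ by putting the letter $0$ and the bit $1$ at every place from $\xi_0$ onward. Given $\xi\geq\xi_0$, let $v$ be $x|(\xi+1)$ with its last bit changed to $0$. Let $z\in V_\rho$ satisfy $z|(\xi+1)\leq v$. By lemma \ref{L:words},
\[z=\bigl(z|(\xi+1)\bigr)*z\leq v*z.\]
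Moreover $v*z\to x|\rho$, using the interval $[\xi,\rho)$. Indeed, these words agree below $\xi$, the first has bit $0$ at $\xi$, and the second has bit $1$ throughout $[\xi,\rho)$. So $(\dagger)$ holds and $\Gamma_x$ is a $(\theta,C)$-filter.

For $V^\lex$, extend $u$ using the letter $0$, in such a way that each bit occurs at unboundedly many places. For any $\xi$, let $v$ be $x|(\xi+1)$ with its last bit reversed. If $x$ has bit $1$ at $\xi$, then $v\sqsubset x|(\xi+1)$. In that case $z|(\xi+1)\sqsubseteq v$ implies $z\sqsubset x|\rho$, which gives $(\dagger)$. If $x$ has bit $0$ at $\xi$, we obtain the reversed form of $(\dagger)$ in the same way. Both halves of lemma \ref{L:good} apply, so $\Gamma_x$ is a $(C,C)$-filter.
\end{proof}

\section{$(\alpha,\beta)$-representations}\label{S:ab}
From now on $\delta=\max(\alpha,\beta)$. A filter on a set is \emph{$\delta$-complete} if it is closed under intersections of fewer than $\delta$ sets.

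\begin{definition}[$\delta$-strongly compact]
The cardinal $\lambda$ is \emph{$\delta$-strongly compact} if every proper $\lambda$-complete filter on a set extends to a $\delta$-complete ultrafilter.
\end{definition}

This notion, from \cite{BM14}, is normally used when $\omega<\delta\leq\lambda$. We read it literally for all $\delta$, including $\delta=C$. An ultrafilter on a cardinal $\theta$ is \emph{uniform} if all its members have size $\theta$. An ultrafilter on $\wp_\lambda(X)=\{Y\subseteq X:|Y|<\lambda\}$ is \emph{fine} if it contains $\{Y:x\in Y\}$ for each $x\in X$. In the next theorem, the equivalence of (1) and (2) is due to Bagaria and Magidor. That of (1) and (3) is due to Usuba, extending a theorem of Ketonen.

\begin{theorem}[{\cite{BM14}, \cite[theorems 1.2 and 1.7]{Usu21}}]\label{T:sc}
For cardinals $\omega<\delta\leq\lambda$ the following are equivalent:
\begin{enumerate}
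\item $\lambda$ is $\delta$-strongly compact,
\item for every set $X$ with $|X|\geq\lambda$ there is a fine $\delta$-complete ultrafilter on $\wp_\lambda(X)$,
\item every regular $\theta\geq\lambda$ carries a uniform $\delta$-complete ultrafilter.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:sc}
If $\lambda$ is $\delta$-strongly compact, then $\wp_\lambda(X)$ carries a fine $\delta$-complete ultrafilter for every set $X$. If it is not, then $\delta>\omega$, and some uncountable regular $\theta\geq\lambda$ carries no uniform $\min(\delta,\theta)$-complete ultrafilter.
\end{lemma}
\begin{proof}
If $\delta\leq\omega$, the ultrafilter theorem shows both that $\lambda$ is $\delta$-strongly compact and that fine ultrafilters exist. If $\omega<\delta\leq\lambda$, we use theorem \ref{T:sc}, noting that when $|X|<\lambda$ the principal ultrafilter at $X$ is fine. If $\delta>\lambda$, take $\theta=\lambda^+$. By Ulam's theorem that successor cardinals are not measurable, $\theta$ carries no uniform $\theta$-complete ultrafilter. In particular, the filter of co-bounded subsets of $\theta$ shows that $\lambda$ is not $\delta$-strongly compact.
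\end{proof}

\begin{theorem}\label{T:main}
Let each of $\alpha$ and $\beta$ be a cardinal greater than $2$ or the symbol $C$, and let $\lambda$ be an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item the class of $(\alpha,\beta)$-representable posets is defined by a sentence of $\Log{\lambda}$,
\item the class of $(\alpha,\beta)$-representable posets is closed under $\eqv{\lambda}$,
\item the class of $(\alpha,\beta)$-representable bounded distributive lattices is closed under $\eqv{\lambda}$,
\item $\lambda$ is $\max(\alpha,\beta)$-strongly compact.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate, and $(4)\Rightarrow(1)$ is proposition \ref{P:axioms} below. Suppose that (4) fails. We refute (3).

If $\alpha=\beta=C$, use theorem \ref{T:C}(2) with $\kappa\geq\lambda$. If just one parameter is $C$, use theorem \ref{T:C}(1) with $\kappa$ at least as large as $\lambda$ and the other parameter. If both are cardinals, take $\theta$ from lemma \ref{L:sc}, and apply proposition \ref{P:Boolean} with $\varepsilon=\min(\delta,\theta)$ and a regular $\mu\geq\delta,\theta$. This gives $A\eqv{\lambda}B$, where $A$ is $(\alpha,\beta)$-representable and $B$ is not.
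\end{proof}

The axioms for $(4)\Rightarrow(1)$ say that separating filters exist locally. Let $\nu$ be a cardinal with $2\leq\nu<\lambda$, and take variables $x_i$ for $i<\nu$. For non-empty $S\subseteq\nu$ and $j<\nu$, let $\mathbf{glb}_{S,j}$ be the formula
\[\forall y\Bigl(y\leq x_j\leftrightarrow\bw_{i\in S}y\leq x_i\Bigr),\]
and let $\mathbf{lub}_{S,j}$ be its order dual. For $G\subseteq\nu$, let $\psi_G$ be the conjunction of the following formulas:
\begin{itemize}
\item $x_i\not\leq x_j$, for $i\in G$ and $j\notin G$,
\item $\neg\mathbf{glb}_{S,j}$, for $\emptyset\neq S\subseteq G$ with $|S|<\alpha$, and $j\notin G$,
\item $\neg\mathbf{lub}_{S,j}$, for $\emptyset\neq S\subseteq\nu\setminus G$ with $|S|<\beta$, and $j\in G$.
\end{itemize}
Finally, let $\phi_\nu$ be the $\Log{\lambda}$-sentence
\[\forall(x_i)_{i<\nu}\Bigl(x_0\not\leq x_1\rightarrow\bv\{\psi_G:G\subseteq\nu,\ 0\in G,\ 1\notin G\}\Bigr).\]

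\begin{proposition}\label{P:axioms}
If $\lambda$ is $\delta$-strongly compact, then a poset $P$ is $(\alpha,\beta)$-representable if and only if it satisfies $\bw_{2\leq\nu<\lambda}\phi_\nu$.
\end{proposition}
\begin{proof}
Suppose that $P$ is representable, and assign values to the $x_i$ with $x_0\not\leq x_1$. Take an $(\alpha,\beta)$-filter $\Gamma$ containing $x_0$ and omitting $x_1$. Then $\psi_G$ holds for $G=\{i:x_i\in\Gamma\}$.

Conversely, suppose that $P$ satisfies every $\phi_\nu$, and let $p\not\leq q$. For each $Y\in\wp_\lambda(P)$, list $Y\cup\{p,q\}$ without repetition, starting with $p$ and then $q$. Some $\psi_G$ with $0\in G$ and $1\notin G$ holds of this list. Let $G_Y$ be the set of listed elements with index in $G$, and let $N_Y$ be the set of remaining listed elements. Take a fine $\delta$-complete ultrafilter $U$ on $\wp_\lambda(P)$, and put
\[\Gamma=\{r\in P:\{Y:r\in G_Y\}\in U\}.\]
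Then $p\in\Gamma$ and $q\notin\Gamma$. By fineness, $\{Y:r\in N_Y\}\in U$ whenever $r\notin\Gamma$. So for every $Z\subseteq P$ with $|Z|<\max(\delta,\omega)$ there is a $Y$ such that $Z\cap\Gamma\subseteq G_Y$ and $Z\setminus\Gamma\subseteq N_Y$. If $\Gamma$ were not an up-set, or violated a clause of definition \ref{D:filter}, the violation would involve only the elements of one such $Z$. It would then contradict the formula $\psi_G$ chosen for $Y$. So $\Gamma$ is an $(\alpha,\beta)$-filter, and theorem \ref{T:rep} applies.
\end{proof}

\begin{proposition}\label{P:Boolean}
Let $\omega<\varepsilon\leq\theta\leq\mu$ be cardinals, with $\theta$ and $\mu$ regular, and suppose that $\theta$ carries no uniform $\varepsilon$-complete ultrafilter. Then there are Boolean algebras $A\eqv{\theta}B$ such that $A$ is $(\mu,\mu)$-representable and $B$ has no non-trivial $(3,\varepsilon)$-filter. In particular, $B$ is neither $(3,\varepsilon)$- nor $(\varepsilon,3)$-representable.
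\end{proposition}
\begin{proof}
We use towers whose levels are antichains, so that the associated lattices are Boolean algebras. For $\xi<\mu$, let $E_\xi$ be the set of functions $\xi+1\to\mu$ that are non-zero in only finitely many places. With the restriction maps these form a tower $E$ of length $\mu$.

The next tower is a version of Henkin's inverse system \cite{Hen50,Wat72}. For $\xi<\theta$, let $H_\xi$ be the set of finite subsets of $\theta$ that have exactly one element greater than or equal to $\xi$. For $h\in H_\zeta$ and $\xi\leq\zeta$, put
\[h|\xi=(h\cap\xi)\cup\{\min(h\setminus\xi)\}.\]
This is the unique initial segment of $h$ that lies in $H_\xi$, so these maps compose correctly. They are surjective, since $h\in H_\xi$ is the image of $h$ if $\max h\geq\zeta$, and of $h\cup\{\zeta\}$ otherwise.

Let $F$ be the tower of length $\theta$ with $F_\xi=E_\xi\times H_\xi$ and coordinatewise maps. Put $A=L(E)$ and $B=L(F)$. We verify three claims.
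\begin{enumerate}
\item ``$A\eqv{\theta}B$''\\
In both $E$ and $F$ every level has size $\mu$, and so does every fibre of a map between distinct levels. So, for any $\xi'>\xi$ and $\zeta'>\zeta$, a bijection $E_\xi\to F_\zeta$ lifts fibre by fibre to a bijection $E_{\xi'}\to F_{\zeta'}$. Thus lemma \ref{L:lift} applies to the set of all bijections between a level of $E$ and a level of $F$.

\item ``$A$ is $(\mu,\mu)$-representable''\\
Extending by zeros puts each element of $E_\xi$ on a thread. Now use lemma \ref{L:tower} and theorem \ref{T:rep}.

\item ``$B$ has no non-trivial $(3,\varepsilon)$-filter''\\
Suppose that $\Gamma$ is one. Let $U_\xi$ be the set of $Z\subseteq H_\xi$ such that the element of $B$ given by $E_\xi\times Z$ is in $\Gamma$. By lemma \ref{L:tower}(1), this is a proper filter on $H_\xi$ whose complement is closed under unions of fewer than $\varepsilon$ sets. So it is an $\varepsilon$-complete ultrafilter. For $\xi\leq\zeta$ we have
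\[Z\in U_\xi\iff\{h\in H_\zeta:h|\xi\in Z\}\in U_\zeta.\]
As $\varepsilon>\omega$, there is $n_\xi<\omega$ such that $|h|=n_\xi$ for $U_\xi$-almost all $h$. Since $h|\xi\subseteq h$, the sequence $(n_\xi)_{\xi<\theta}$ is non-decreasing. It is therefore constant from some $\xi$ onward. Fix this $\xi$, and let $\zeta\geq\xi$. For $U_\zeta$-almost all $h$, the sets $h|\xi$ and $h$ have the same size, so $h|\xi=h$ and $\max(h|\xi)\geq\zeta$. Thus $\max h\geq\zeta$ for $U_\xi$-almost all $h$. It follows that
\[\{Y\subseteq\theta:\{h\in H_\xi:\max h\in Y\}\in U_\xi\}\]
is an $\varepsilon$-complete ultrafilter containing every $[\zeta,\theta)$. It is uniform because $\theta$ is regular, and this is a contradiction.
\end{enumerate}
The last statement follows from theorem \ref{T:rep} and the self-duality of Boolean algebras.
\end{proof}

Thus, when $\delta$ is an uncountable cardinal, the existence of infinitary axioms depends on large cardinals. A strongly compact $\lambda\geq\delta$ provides them, and if there is no measurable cardinal then no $\lambda$ does.

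\section{Intermediate and pseudoelementary classes}\label{S:more}
For posets, the negative half of theorem \ref{T:main} can be witnessed by a pair in which one member has the strongest possible kind of representation.

\begin{theorem}\label{T:between}
Suppose that $\lambda$ is not $\delta$-strongly compact. Then there are posets $P\eqv{\lambda}Q$, with no four-element chains, such that $P$ is $(C,C)$-representable and $Q$ is neither $(3,\delta)$- nor $(\delta,3)$-representable. So no class lying between the $(C,C)$-representable and the $(\alpha,\beta)$-representable posets is closed under $\eqv{\lambda}$.
\end{theorem}
\begin{proof}
Take $\theta$ from lemma \ref{L:sc}, let $\varepsilon=\min(\delta,\theta)$, and let $A$ and $B$ be the algebras constructed in proposition \ref{P:Boolean}, with $\mu=\theta$. Let $D$ be either of them, and put $X=D\setminus\{0,1\}$. Call a subset of $X$ \emph{disjoint} if any two distinct members have meet $0$. We define a poset $P(D)$ with three layers.
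\begin{itemize}
\item The middle layer consists of $X$ and two new elements $p$ and $q$.
\item The top layer has an element $t_c$ for each disjoint $c\subseteq X$ with $|c|<\varepsilon$.
\item The bottom layer has an element $u_k$ for each disjoint $k\subseteq X$ with $|k|<3$.
\end{itemize}
Each layer is an antichain, and every $u_k$ is below every $t_c$. For $y$ in the middle layer, $y<t_c$ if and only if $y\in c\cup\{p\}$, and $u_k<y$ if and only if $y\in k\cup\{q\}$.

We call the sets $c$ and $k$ \emph{labels}. A label is \emph{maximal} if no label of the same layer properly contains it. Since joins of fewer than $\varepsilon$ elements exist in $D$, the maximal top labels are those with join $1$ in $D$. The maximal bottom labels are those of size $2$. In each of the two layers, the labels are closed under subsets, every label lies in a maximal one, and maximal labels have at least two elements. Claims 1 and 2 below use only these three facts, so their proofs can be dualized. The non-maximal labels serve to block unwanted joins and meets, as in the examples of \cite[section 2]{Egr16}.
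\begin{enumerate}
\item ``In $P(D)$ we have $\bv c=t_c$ for maximal $c$. If $S\neq\emptyset$ has a join not in $S$, this join is $t_c$ for some maximal $c\subseteq S$. The dual statements hold for meets''\\
If $c$ is maximal then $t_c$ is its only upper bound. Now let $y=\bv S\notin S$. Then $y$ is not minimal, so it is neither $p$ nor in the bottom layer. If $y\in X\cup\{q\}$, then $t_\emptyset$ is an upper bound for $S$ that is not above $y$, which is impossible. So $y=t_c$ for some $c\supseteq S\cap X$. For every top label $c'\supseteq S\cap X$, the element $t_{c'}$ is an upper bound for $S$, and so $c'=c$. Hence $c=S\cap X$ and $c$ is maximal.

\item ``If $y\not\leq z$ and $(y,z)\neq(p,q)$, some $(C,C)$-filter contains $y$ and omits $z$''\\
By claim 1, an up-set $\Gamma$ is a $(C,C)$-filter provided that, for all maximal $c$ and $k$,
\begin{equation}\tag{$\ddagger$}
t_c\in\Gamma\implies c\cap\Gamma\neq\emptyset,\qquad k\subseteq\Gamma\implies u_k\in\Gamma.
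\end{equation}
If $y\in X\cup\{q\}$, or $y=t_c$ with $c$ not maximal, then $y^\uparrow$ satisfies $(\ddagger)$. If $y=t_c$ with $c$ maximal, then $x\not\leq z$ for some $x\in c$, and we use $x^\uparrow$. Dually, we are done if $z$ is in $X\cup\{p\}$ or in the bottom layer. Otherwise $y$ is $p$ or some $u_k$, and $z$ is $q$ or some $t_c$. In that case $y\not\leq z$ forces $(y,z)=(p,q)$.

\item ``$P(A)$ is $(C,C)$-representable''\\
Take a non-trivial $(\theta,\theta)$-filter $\Delta$ of $A$. It meets every maximal top label and contains no maximal bottom label. So the up-set $(\Delta\cap X)\cup p^\uparrow$ satisfies $(\ddagger)$, contains $p$ and omits $q$. Now use claim 2 and theorem \ref{T:rep}.

\item ``$P(B)$ is not $(3,\varepsilon)$-representable''\\
Suppose that a $(3,\varepsilon)$-filter $\Gamma$ contains $p$ and omits $q$. It contains every $t_c$ and no $u_k$. Let $\Delta=(\Gamma\cap X)\cup\{1\}\subseteq B$. By claim 1, no two members of $\Delta$ have meet $0$, and $\Delta$ meets every partition of $1$ into fewer than $\varepsilon$ non-zero pieces. In particular, it contains exactly one of $a$ and $\neg a$ for each $a\in B$, and it follows that it is an up-set of $B$.

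If $a,b\in\Delta$, the partition formed by the non-zero elements among $a\wedge b$, $a\wedge\neg b$ and $\neg a$ shows that $a\wedge b\in\Delta$. If $\nu<\varepsilon$ and $a=\bv_{i<\nu}a^i\in\Delta$, the partition formed by the non-zero elements among $\neg a$ and the $a^i\wedge\neg\bv_{j<i}a^j$ shows that some $a^i$ is in $\Delta$. So $\Delta$ is a non-trivial $(3,\varepsilon)$-filter of $B$, which is impossible.

\item ``There is a $\theta$-back-and-forth system between $P(A)$ and $P(B)$''\\
Take an isomorphism $L_\xi(E)\to L_\zeta(F)$ from the system for $A$ and $B$. Applying it to middle elements and to labels, and fixing $p$ and $q$, gives an isomorphism between subposets of $P(A)$ and $P(B)$. This construction respects extensions. As $\varepsilon\leq\theta$ and $\theta$ is regular, fewer than $\theta$ elements of $P(D)$ involve fewer than $\theta$ elements of $D$. So the maps obtained have the back-and-forth property.
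\end{enumerate}
Let $P$ be the disjoint union of $P(A)$ and its order dual, and form $Q$ from $P(B)$ in the same way. Using the maps of claim 5 on both summands gives $P\eqv{\theta}Q$. A non-empty subset of a disjoint union has a meet or join just when it lies in one summand and has one there. So filters of the union restrict to filters of the summands, and every filter of a summand, including the summand itself, is a filter of the union. By claims 3 and 4 and their duals, $P$ is $(C,C)$-representable and $Q$ is neither $(3,\varepsilon)$- nor $(\varepsilon,3)$-representable. Since $\varepsilon\leq\delta$ and $\lambda\leq\theta$, the theorem follows.
\end{proof}

Recall that a class is \emph{pseudoelementary} if it consists of the reducts of the models of a first order theory in a larger language. No bound is placed on the size of that language.

\begin{theorem}\label{T:pseudo}
The class of $(\alpha,\beta)$-representable posets is pseudoelementary if and only if neither $\alpha$ nor $\beta$ is an uncountable cardinal. The same holds for bounded distributive lattices.
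\end{theorem}
\begin{proof}
The `if' part is known \cite{EH12,Egr16}, and we recall the reason.\footnote{The abstract of \cite{Egr16} also mentions representations preserving countable meets and joins. We follow the table in \cite{Egr17}, which records pseudoelementarity for the parameter $\omega$ and leaves it open for $\omega_1$.} A ternary relation can name a separating filter for each pair $p\not\leq q$. The clauses of definition \ref{D:filter} for finite sets are first order. An up-set $\Gamma$ is closed under all existing meets exactly when it contains every $x$ for which $\Gamma\cap x^\uparrow$ is non-empty and has meet $x$. This is first order too, and joins are handled dually.

For `only if', we may assume by duality that $\beta$ is an uncountable cardinal. Take a regular $\theta\geq\beta$, and let $K$ be $\theta\times\theta$ with the product order and a new top $\top$. This is a bounded distributive lattice, and its analogue for $\theta=\omega$ is the dual of an example in \cite[section 2]{EH12}. The map given by
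\[(\xi,\zeta)\mapsto(\xi\times\{0\})\cup(\zeta\times\{1\}),\qquad\top\mapsto\theta\times\{0,1\}\]
is an order embedding that preserves all meets. By regularity it also preserves joins of fewer than $\theta$ elements. So $K$ is $(\alpha,\beta)$-representable. We show that any pseudoelementary class containing $K$ has a member that is not $(3,\omega_1)$-representable.

Expand $K$ to a model $M_0$ of the theory defining the class. Let $a=(0,1)$ and $\bot=(0,0)$. Given finitely many $y_1,\dots,y_m\in K\setminus\{\top\}$, there is an $x$ with $x\wedge a=\bot$ that is below none of them, namely $(\xi,0)$ for large $\xi$. For each $m$ this is a first order statement. So by compactness there is an elementary chain $M_0\preceq M_1\preceq\cdots$, with elements $x_n\in M_{n+1}$, such that $x_n\wedge a=\bot$ and $x_n\not\leq y$ for all $y\in M_n\setminus\{\top\}$.

The union of this chain is a model of the theory, and in it $\bv_{n<\omega}x_n=\top$. A $(3,\omega_1)$-filter containing $a$ contains $\top$, hence some $x_n$, and hence $\bot$. Since $a\not\leq\bot$, the underlying poset is not $(3,\omega_1)$-representable.
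\end{proof}

Figure \ref{F:table} collects the conclusions of theorems \ref{T:main} and \ref{T:pseudo}, together with the elementary case from \cite{Egr16}.

\begin{figure}[ht]
\centering
\begin{tabular}{l|ccc}
 & $\alpha\leq\omega$ & $\omega<\alpha<C$ & $\alpha=C$\\ \hline
$\beta\leq\omega$ & $E$ & $S$ & $P$\\
$\omega<\beta<C$ & $S$ & $S$ & $N$\\
$\beta=C$ & $P$ & $N$ & $P$
\end{tabular}
{\footnotesize
\begin{itemize}
\item $E$: elementary
\item $S$: not pseudoelementary, and axiomatizable in $\Log{\lambda}$ exactly when $\lambda$ is $\max(\alpha,\beta)$-strongly compact
\item $P$: pseudoelementary, but not axiomatizable in any $\Log{\lambda}$
\item $N$: neither pseudoelementary nor axiomatizable in any $\Log{\lambda}$
\end{itemize}}
\caption{Axiomatizability of the $(\alpha,\beta)$-representable posets. The table for bounded distributive lattices is the same.}
\label{F:table}
\end{figure}

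\begin{thebibliography}{99}
\bibitem{BM14} J. Bagaria and M. Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1857--1877.
\bibitem{Dic75} M. A. Dickmann, \emph{Large infinitary languages: model theory}, North-Holland, 1975.
\bibitem{Egr16} R. Egrot, \emph{Representable posets}, J. Appl. Log. \textbf{16} (2016), 60--71; arXiv:1603.04972.
\bibitem{Egr17} R. Egrot, \emph{Non-elementary classes of representable posets}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4675--4685; arXiv:1607.04990.
\bibitem{Egr18} R. Egrot, \emph{No finite axiomatizations for posets embeddable into distributive lattices}, arXiv:1610.00858.
\bibitem{Egr19} R. Egrot, \emph{Recursive axiomatizations for representable posets}, arXiv:1806.08328.
\bibitem{EH12} R. Egrot and R. Hirsch, \emph{Completely representable lattices}, Algebra Universalis \textbf{67} (2012), 205--217; arXiv:1201.2331.
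\bibitem{Hen50} L. Henkin, \emph{A problem on inverse mapping systems}, Proc. Amer. Math. Soc. \textbf{1} (1950), 224--225.
\bibitem{Kun80} K. Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.
\bibitem{MT12} T. Mellor and M. Tressl, \emph{Non-axiomatizability of real spectra in $\Log{\lambda}$}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012), 343--358.
\bibitem{NS78} M. Nadel and J. Stavi, \emph{$L_{\infty\lambda}$-equivalence, isomorphism and potential isomorphism}, Trans. Amer. Math. Soc. \textbf{236} (1978), 51--74.
\bibitem{Tod07} S. Todorcevic, \emph{Walks on ordinals and their characteristics}, Birkh\"auser, 2007.
\bibitem{Usu21} T. Usuba, \emph{A note on $\delta$-strongly compact cardinals}, Topology Appl. \textbf{301} (2021); arXiv:2001.02124.
\bibitem{Wat72} W. C. Waterhouse, \emph{An empty inverse limit}, Proc. Amer. Math. Soc. \textbf{36} (1972), 618.
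\bibitem{Weh21} F. Wehrung, \emph{From noncommutative diagrams to anti-elementary classes}, J. Math. Log. \textbf{21} (2021).
\end{thebibliography}

\end{document}
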